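\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{{\rm e}}
\newcommand{\dif}{{\rm d}}
\newcommand{\ho}{{\rm h}}
\newcommand{\ve}{{\rm v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Exponential mixing for general degenerate L\'evy noises]{Exponential mixing of SDEs forced by general degenerate L\'evy noises: the sharp dissipation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

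\begin{abstract}
We prove exponential mixing for semilinear SDEs in $\R^n$ with a bounded Lipschitz nonlinearity $F$ and a L\'evy noise acting on $d<n$ coordinates. We only assume that the noise is genuinely $d$-dimensional, that it has a moment of some positive order, and that the drift is strictly dissipative in the unforced directions. None of these conditions can be dropped. For the 2D system studied by L.~Xu, this removes all regularity and intensity assumptions on the jumps and gives the optimal range $\lambda_2>\|F\|_{\rm Lip}$. On the support of the invariant measure the convergence holds in total variation. Under a stronger dissipation we also treat SPDEs forced by general finite dimensional L\'evy noises.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the long time behaviour of the equation
\begin{equation}\label{e:SDE}
\dif X(t)=[AX(t)+F(X(t))]\dif t+\dif Z_t
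\end{equation}
in $\R^n$. Here $A={\rm diag}\{-\lambda_1,\dots,-\lambda_n\}$ with all $\lambda_i>0$, the map $F:\R^n\to\R^n$ is bounded and Lipschitz, and $Z$ is a L\'evy process in the subspace $\R^d$ of the first $d$ coordinates, $1\le d<n$.

For $n=2$ and $d=1$, Xu \cite{Xu14} proved that \eqref{e:SDE} is exponentially mixing when $\lambda_2$ exceeds a large threshold depending on $F$ and on the noise. Besides a moment condition, he assumed that the jumps above some level have a density which is H\"older continuous in $L^1$, that translates of this density overlap, and that these jumps are frequent compared with $\|F\|_{\rm Lip}$. He asked about SPDEs driven by finitely many independent jump processes, and pointed out that already the case $n=3$, $d=2$ seemed out of reach of his coupling. Sun, Xie and Xu \cite{SXX19} extended the theorem to SPDEs. They kept the assumption of a jump density on $\R^d$, which excludes independent coordinates.

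Other results for degenerate jump noises use more structure. Convergence in total variation was obtained for differentiable drifts under rank or controllability conditions in \cite{Ku09,PZ18,NR21}. Hamiltonian systems were treated in \cite{BW}, and unique ergodicity of some PDEs forced by subordinated Brownian motions in \cite{PZZ,ZH}. For scalar equations, Kulik \cite{Ku09} showed that any nonzero L\'evy measure with a moment is enough.

Our main result is that \eqref{e:SDE} is exponentially mixing whenever
$$\min_{i>d}\lambda_i>\|F\|_{\rm Lip},$$
for every genuinely $d$-dimensional L\'evy process with a moment of some positive order. This threshold is optimal and does not depend on the noise. The coordinates of $Z$ may be, for instance, independent stable processes, or independent Poisson processes with arbitrarily small rates. For initial data in the support of the invariant measure we obtain convergence in total variation, although this measure may be singular.

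We do not couple the sizes of the jumps. As in \cite{Ku09}, we use the randomness of their times, and as in \cite{Sh17,NR21} we pass from a topologically stable control property to a lower bound for transition probabilities. Since no rank condition is assumed, we work with surfaces of the largest dimension that the noise can generate, an idea familiar from the orbit theorem \cite{Su73}. These surfaces are only Lipschitz, so we treat them as currents in the sense of \cite{AK00}. The key observation is that they are locally invariant under translations in the forced directions. Such translations therefore need no jump, and this is why the intensity of the jumps plays no role.

For SPDEs we answer the question of \cite{Xu14} in the regime considered there, namely when the dissipation of the unforced modes is sufficiently large (Theorem \ref{t:SPDE}). We do not know whether the optimal threshold remains valid in infinite dimension.

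The paper is organized as follows. Section 2 states the results. Section 3 constructs some controls and an invariant set $S$. Section 4 gives two estimates of the solution on and near $S$, and Section 5 contains the proofs of the main theorems.

\section{Notations and main results}
We write $\|f\|_0$ for the supremum norm, $\|f\|_{\rm Lip}$ for the Lipschitz constant, and $L_b$ for the space of functions with $\|f\|_1:=\|f\|_0+\|f\|_{\rm Lip}<\infty$. Every $x$ splits as $x=x^\ho+x^\ve$, with a \emph{horizontal} part $x^\ho\in\R^d$ and a \emph{vertical} part $x^\ve\perp\R^d$. Let $B_R=\{|x|\le R\}$, let $B(x,\e)$ be the open ball, and put
$$b(x)=Ax+F(x),\qquad L=\|b\|_{\rm Lip},\qquad \lambda=\min_i\lambda_i .$$

\subsection{Preliminaries on L\'evy processes and assumptions}
Let $\nu$ be the L\'evy measure of $Z$ and $Q$ its Gaussian covariance. For $0<\delta\le1$ we have the L\'evy--It\^o decomposition (\cite{Sato})
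\begin{equation}\label{e:LI}
Z_t=a_\delta t+Q^{1/2}\mathsf B_t+J^\delta_t+M^\delta_t ,
\end{equation}
with independent terms. Here $\mathsf B$ is a Brownian motion, $J^\delta$ is the sum of the jumps larger than $\delta$, and $M^\delta$ is the compensated sum of the other jumps. Define
$$\Gamma:=\supp\nu\cup Q\R^d .$$

\begin{assumption}\label{a:}
\begin{itemize}
\item[(H1)] $\E|Z_1|^p<\infty$ for some $p>0$.
\item[(H2)] $\Gamma$ spans $\R^d$.
\item[(H3)] There is $\kappa>0$ such that $\langle b(x)-b(y),x-y\rangle\le-\kappa|x-y|^2$ whenever $x^\ho=y^\ho$.
\end{itemize}
\end{assumption}

\begin{rem}
(H2) says that $\langle\xi,Z\rangle$ is not deterministic for any $\xi\in\R^d\setminus\{0\}$. (H3) holds if $\min_{i>d}\lambda_i$ exceeds the Lipschitz constant of $F^\ve$ in the variable $x^\ve$, and in particular if it exceeds $\|F\|_{\rm Lip}$. The assumptions of \cite{Xu14} imply (H1) and (H2).
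\end{rem}

\subsection{Main results}
Let $X^x$ be the solution starting from $x$, and let $P_t(x,\cdot)$, $P_t$ and $P_t^*$ be its transition probabilities, semigroup and dual semigroup.

\begin{thm}\label{t:Main}
Under Assumption \ref{a:}, the system \eqref{e:SDE} has a unique invariant probability measure $\mu$. There are $C,c>0$ such that for all $t\ge0$, all $f\in L_b$ and all probability measures $\tilde\mu$,
\begin{equation}\label{e:Mix}
|\langle P_t^*\tilde\mu,f\rangle-\langle\mu,f\rangle|\le C\re^{-ct}\|f\|_1\Big(1+\int|x|^p\tilde\mu(\dif x)\Big).
\end{equation}
Moreover,
\begin{equation}\label{e:TV}
\|P_t(x,\cdot)-\mu\|_{\rm TV}\le C\re^{-ct}(1+|x|^p),\qquad x\in\supp\mu .
\end{equation}
\end{thm}

For $F=0$ and $x^\ve\ne0$ the measures in \eqref{e:TV} are mutually singular, so \eqref{e:TV} cannot hold for all $x$.

For SPDEs we replace (H2) by the weaker Kalman condition
\begin{itemize}
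\item[(H2$'$)] the vectors $A^j\eta$, with $j\ge0$ and $\eta\in\Gamma$, span $\R^d$.
\end{itemize}

\begin{thm}\label{t:SPDE}
Consider mild solutions of \eqref{e:SDE} in a separable Hilbert space $\HH$ with orthonormal basis $(e_i)$. Let $Ae_i=-\lambda_ie_i$ with $\lambda_i>0$, let $F:\HH\to\HH$ be bounded and Lipschitz, and let $Z$ be a L\'evy process in $\R^d={\rm span}\{e_1,\dots,e_d\}$ satisfying {\rm(H1)} and {\rm(H2$'$)}. There is $\lambda_0$, depending only on $\lambda_1,\dots,\lambda_d$, $\|F\|_1$ and the law of $Z$, such that if $\inf_{i>d}\lambda_i\ge\lambda_0$, then there is a unique invariant probability measure and \eqref{e:Mix} holds.
\end{thm}

The next proposition shows that the hypotheses are sharp.

\begin{prop}\label{p:Sharp}
\begin{itemize}
\item[(1)] For all $A$ and $Z$ there is $F$ with $\|F\|_{\rm Lip}=\min_{i>d}\lambda_i$ for which \eqref{e:Mix} fails.
\item[(2)] If {\rm(H2$'$)} fails, there is $F$ satisfying {\rm(H3)} for which \eqref{e:Mix} fails, whatever the values of $\lambda_i$, $i>d$.
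\item[(3)] If $A=-{\rm Id}$, $F=0$ and \eqref{e:Mix} holds for $\tilde\mu=\delta_0$, then {\rm(H1)} holds.
\end{itemize}
Consequently, a L\'evy process makes every system \eqref{e:SDE} satisfying {\rm(H3)} exponentially mixing if and only if it satisfies {\rm(H1)} and {\rm(H2)}.
\end{prop}

\begin{proof}
For (1), let $v$ be the vertical basis vector with the smallest $\lambda_i$. For (2), let $v\in\R^d$ be a unit eigenvector of $A$ orthogonal to $\Gamma$; it exists because $A$ is symmetric. In both cases $Av=-\lambda'v$ and $\langle v,Z_t\rangle=at$ for some constants $\lambda',a$. Take $F(x)=[\lambda'\phi(\langle v,x\rangle)-a]v$ with $\phi(r)=\max\{-1,\min\{r,1\}\}$. Then $\langle v,X(t)\rangle$ is constant whenever it starts in $[-1,1]$.

For (3), let $\mu_t=P_t(0,\cdot)$. The characteristic functions satisfy $\hat\mu(\xi)=\hat\mu_t(\xi)\hat\mu(\re^{-t}\xi)$. On a small sphere $|\xi|=r$ we have $|\hat\mu_t|\ge|\hat\mu|\ge1/2$, so \eqref{e:Mix} gives $|1-\hat\mu(\re^{-t}\xi)|\le C\re^{-ct}$. Thus $|1-\hat\mu(\xi)|\le C|\xi|^c$ near $0$, and $\mu$ has moments of order $p<c\wedge1$. So does its convolution factor $\mu_1$. An infinitely divisible law has a $p$-th moment if and only if its L\'evy measure has one outside the unit ball \cite[Theorem 25.3]{Sato}. Comparing the L\'evy measures of $\mu_1$ and $Z_1$ gives (H1).

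The last claim follows from Theorem \ref{t:Main}, since (H2) and (H2$'$) coincide when $A=-{\rm Id}$.
\end{proof}

The proof of Theorem \ref{t:Main} has three parts.

(i) By shifting jump times we squeeze any ball into an arbitrarily small one. The possible targets form a closed invariant set $S$. Any two points of $S$ are approximately joined by a bounded curve generated by the noise.

(ii) A surface of maximal dimension cannot move transversally to itself when its starting point runs along such a curve. By Stokes' formula, this gives a Doeblin condition on $S$.

(iii) The same surfaces are locally invariant under horizontal translations. Hence the shortest segment from a nearby point to such a surface is vertical, and (H3) contracts it. This makes $S$ exponentially attracting.

From now on we assume, as we may, that $p\le1$, and we put $V(x)=1+|x|^p$.

\subsection{Some estimates of the solution}
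Let $\W_T$ be the separable normed space of c\`adl\`ag paths $w:[0,T]\to\R^d$, with the convention $w(0-)=0$ and the norm
$$\|w\|=\int_0^T|w(t)|\dif t+|w(T)| .$$
For $w\in\W_T$ and $w'\in\W_{T'}$, the concatenation $w*w'$ equals $w$ on $[0,T)$ and $w(T)+w'(\cdot-T)$ on $[T,T+T']$. We write $w^{*j}$ for the concatenation of $j$ copies of $w$. Put
$$I_t(w)=w(t)+\int_0^tA\re^{A(t-s)}w(s)\dif s,$$
so that $I_t(\eta1_{[\tau,T]})=\re^{A(t-\tau)}\eta$ for $t\ge\tau$. Let $\Phi_t(x,w)$ be the solution of
\begin{equation}\label{e:Mild}
\Phi_t=\re^{At}x+\int_0^t\re^{A(t-s)}F(\Phi_s)\dif s+I_t(w),
\end{equation}
or equivalently of $\Phi_t=x+\int_0^tb(\Phi_s)\dif s+w(t)$. Then $X^x(t)=\Phi_t(x,Z)$. Splitting $[0,t]$ into unit intervals gives
\begin{equation}\label{e:I}
|I_t(w)|\le C\sum_{0\le j\le t}\re^{-\lambda(t-j)}\sup_{j\le s\le(j+1)\wedge t}|w(s)-w(j-)| .
\end{equation}

\begin{lem}\label{l:Est}
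For $x,y\in\R^n$, $w,w'\in\W_T$ and $t\le T$:
\begin{itemize}
\item[(1)] $|\Phi_t(x,w)-\re^{At}x-I_t(w)|\le\|F\|_0/\lambda$.
\item[(2)] $\Phi_t(\cdot,w)$ is a bijection of $\R^n$. It and its inverse are $\re^{Lt}$-Lipschitz.
\item[(3)] $|\Phi_t(x,w)-\Phi_t(y,w')-w(t)+w'(t)|\le C_T(|x-y|+\|w-w'\|)$. In particular $\Phi_T$ is Lipschitz on $\R^n\times\W_T$, and $P_t$ is Feller.
\item[(4)] $P_tV\le\re^{-p\lambda t}V+C_0$, with $C_0\ge1$ independent of $t$.
\end{itemize}
\end{lem}

\begin{proof}
(1) and (3) follow from \eqref{e:Mild} and Gronwall's inequality. (2) holds because $\Phi_t-w(t)$ solves an ODE with an $L$-Lipschitz vector field. (4) follows from (1) and \eqref{e:I}, since (H1) implies $\E\sup_{t\le1}|Z_t|^p<\infty$ \cite[Theorem 25.18]{Sato}.
\end{proof}

\section{Construction of the controls and of the invariant set}
For $T\in\N$, let $\Omega_T\subset\W_T$ be the support of the law of $Z|_{[0,T]}$. It has full measure, $\Omega_T*\Omega_{T'}\subset\Omega_{T+T'}$, and $\supp P_T(x,\cdot)$ is the closure of $\Phi_T(x,\Omega_T)$.

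A \emph{step path} is a finite sum $\sum\eta_i1_{[\tau_i,T]}$ with $\eta_i\in\Gamma$ and $\tau_i\in[0,T]$; repetitions are allowed. A map $h$ from a subset of a Euclidean space to $\W_T$ is \emph{simple} if
$$h(s)=w+\sum_{i=1}^N\eta_i1_{[\tau_i(s),T]},$$
where $N\ge0$, the \emph{base path} $w$ is in $\Omega_T$, $\eta_i\in\Gamma$, and the $\tau_i$ are Lipschitz functions with values in $[0,T]$. It is \emph{admissible} if it is Lipschitz and is a uniform limit of simple maps. Both classes are stable under concatenation and under Lipschitz changes of the parameter. Our first lemma shows that admissible maps take values in $\Omega_T$.

\begin{lem}\label{l:Ran}
Let $w\in\Omega_T$, $\eta_1,\dots,\eta_N\in\Gamma$ and $\e>0$. Put $w_\tau=w+\sum\eta_i1_{[\tau_i,T]}$ for $\tau\in[0,T]^N$. There exist a constant $C$ and a random map $W:[0,T]^N\to\W_T$ such that
\begin{itemize}
\item[(1)] a.s., $W$ is admissible and $C$-Lipschitz, and $\sup_\tau\|W(\tau)-w_\tau\|\le\e$;
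\item[(2)] for each $\tau$, the law of $W(\tau)$ is at most $C$ times the law of $Z|_{[0,T]}$.
\end{itemize}
In particular $w_\tau\in\Omega_T$.
\end{lem}

\begin{proof}
We may assume that all $\eta_i\ne0$. Take a small $\delta<\min|\eta_i|/2$ and put $t_i=(1-\delta/T)\tau_i$. Let $\mathcal N$ be the number of jumps of $Z$ on $[0,T]$ larger than $\delta$. For large $K$ the event
$$G=\Big\{\|Z-w\|<\delta,\ \mathcal N\le K,\ \sup_{t\le T}|\mathsf B_t|\le K\Big\}$$
has positive probability. We define $W(\tau)$ as $Z$ conditioned on $G$, plus one term for each $i$. If $\eta_i\in\supp\nu$, the term is $\zeta_i1_{[t_i+U_i,T]}$, where $U_i$ is uniform on $[0,\delta]$, the law of $\zeta_i$ is the normalized restriction of $\nu$ to $B(\eta_i,\delta)$, and all variables are independent. Otherwise $\eta_i\in Q\R^d$, and the term is the ramp $\delta^{-1}\eta_i\int_0^\delta1_{[t_i+r,T]}\dif r$. Approximating the ramps by Riemann sums, we see that (1) holds for small $\delta$.

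The construction adds to the jump measure of $Z$ at most $N$ independent points, which have bounded densities with respect to $\dif t\,\nu(\dif z)$ and sizes larger than $\delta$. It adds to $\mathsf B$ a piecewise linear path whose derivative has supremum and variation bounded uniformly in $\tau$. By the Mecke formula \cite[Theorem 4.1]{LP} and the Cameron--Martin formula, without conditioning the modified pair (jump measure, Brownian motion) has a density at most $C(1+\mathcal N)^N\exp(C\sup|\mathsf B|)$ with respect to the original one. On configurations obtained from $G$ this is bounded uniformly in $\tau$, which gives (2). By (1) and (2), every ball around $w_\tau$ has positive probability.
\end{proof}

\begin{lem}\label{l:App}
There is a constant $C_1$ with the following property. Given $w\in\Omega_T$, $w'\in\Omega_{T'}$ and $\e>0$, there exist $a\in\R^d$, $w_0\in\Omega_1$ and step paths $J,J',J_0$ on $[0,T]$, $[0,T']$, $[0,1]$ such that
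$$\|w-w_0^{*T}-J\|<\e,\qquad\|w'-w_0^{*T'}-J'\|<\e,$$
$$\sup_{t\le1}|w_0(t)-at|\le1,\qquad\sup_{t\le1}|at+J_0(t)|\le C_1 .$$
The jumps of $J_0$ have size at most $1$ and occur at distinct times in $(0,1)$.
\end{lem}

\begin{proof}
Let $\delta\to0$ in \eqref{e:LI} along a sequence for which $M^\delta\to0$ locally uniformly a.s. Choose a sample path within $\e/3$ of $w$ for which this convergence holds, and approximate its Gaussian part by a step path. For all small $\delta$ we get a step path $J$ with $\|w-a_\delta t-J\|<2\e/3$. The same applies to $w'$.

Fix $\e'\in(0,1)$. For small $\delta$, with positive probability $J^\delta=0$ and $|Q^{1/2}\mathsf B+M^\delta|\le\e'$ on $[0,1]$. Take such a sample path as $w_0$, and take $a=a_\delta$. For small $\e'$ the first three inequalities hold. Finally, $a_\delta t+J^\delta-J^1=a_1t+M^1-M^\delta$. By Doob's inequality its supremum over $[0,1]$ is bounded in $L^2$, uniformly in $\delta$. So a suitable sample path of $J^\delta-J^1$ serves as $J_0$.
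\end{proof}

A \emph{feedback} is a map $\Psi(x)=\Phi_T(x,h(x))$ with $T\in\N$ and $h:\R^n\to\W_T$ simple. Feedbacks are Lipschitz, and a composition of feedbacks is a feedback. Define
$$S:=\{z:\ \text{for all }R,\e>0\text{ some feedback maps }B_R\text{ into }B(z,\e)\}.$$
Clearly $S$ is closed and $\Phi_T(S,w)\subset S$ for $w\in\Omega_T$. Hence $P_1(x,S)=1$ for $x\in S$.

\begin{prop}\label{p:S}
The set $S$ is not empty.
\end{prop}

\begin{proof}
Fix $R>0$, $w_0\in\Omega_1$ and a basis $\eta_1,\dots,\eta_d\in\Gamma$ of $\R^d$. Divide time into slots of length $\delta$, where $1/\delta\in\N$, and let $N\ge1/\delta$ be an integer. We define trajectories $\bar x(\cdot)$ from $0$ and $x(\cdot)$ from $x$. Both are driven by $w_0*w_0*\cdots$ and receive, in each slot and for each $i$, $N$ simultaneous extra jumps $\eta_i$. For $\bar x$ these occur at the midpoint of the slot. For $x$ they are delayed by $\sigma_i$, where
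$$\sum_iN\sigma_iA\eta_i=\Delta^\ho$$
and $\Delta$ is the value of $x(\cdot)-\bar x(\cdot)$ at the beginning of the slot. We truncate the $\sigma_i$ to $[-\delta/4,\delta/4]$. Then $x\mapsto x(T)$ is a feedback for every $T\in\N$.

Consider a slot in which no truncation occurs, and call it $[0,\delta]$. The constants below do not depend on $\delta$ or $N$. The difference $q$ of the two driving paths is horizontal, vanishes at both ends of the slot, and satisfies
$$\int_0^\delta Aq\,\dif t=-\Delta^\ho,\quad\int_0^\delta|q|\dif t\le C|\Delta^\ho|,\quad{\rm Leb}\{q\ne0\}\le C|\Delta^\ho|/N.$$
The function $u=x(\cdot)-\bar x(\cdot)-q$ solves
$$\dot u=b(\bar x+u)-b(\bar x)+Aq+f,\qquad u(0)=\Delta,$$
where $f=F(\bar x+u+q)-F(\bar x+u)$. As $F$ is bounded, $\int_0^\delta|f|\dif t\le C\delta|\Delta^\ho|$. Gronwall's inequality gives $\sup|u|\le C|\Delta|$, and then
$$\sup|u^\ho|\le C|\Delta^\ho|+C\delta|\Delta|,\qquad|u^\ho(\delta)|\le C\delta|\Delta| .$$
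By (H3), $\frac{\dif}{\dif t}|u^\ve|\le-\kappa|u^\ve|+L|u^\ho|+|f|$ a.e., so
$$|u^\ve(\delta)|\le(\re^{-\kappa\delta}+C\delta^2)|\Delta^\ve|+C\delta|\Delta^\ho| .$$
In the norm $|z|_\delta=|z^\ve|+\sqrt\delta|z^\ho|$ we obtain, for a small $\delta$ which we now fix,
$$|u(\delta)|_\delta\le(\re^{-\kappa\delta}+C\delta^{3/2})|\Delta^\ve|+C\delta|\Delta^\ho|\le(1-\kappa\delta/2)|\Delta|_\delta .$$

Take $N$ so large that there is no truncation when $|\Delta|_\delta\le2R$. By induction, $x(T)-\bar x(T)\to0$ uniformly in $x\in B_R$. By \eqref{e:I} and Lemma \ref{l:Est}(1), $R_1=\sup_T|\bar x(T)|<\infty$. Choose $j$ with $\re^{-\lambda j}R_1\le1$ and compose with $\Phi_j(\cdot,w_0^{*j})$. This sends $\bar x(T)$ into a ball $B_{R_0}$ which does not depend on $R$ or $T$. So for each $i\in\N$ some feedback maps $B_i$ into $B(z_i,1/i)$ with $z_i\in B_{R_0}$. Every limit point of $(z_i)$ belongs to $S$.
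\end{proof}

In the next proposition it is essential that $R'$ does not depend on $\e$.

\begin{prop}\label{p:Curve}
For every $R$ there is $R'\ge R$ with the following property. For all $x,y\in S\cap B_R$ and $\e\in(0,1)$ there exist $z\in S$, $\Theta\in\N$ and a simple $h:[0,1]\to\W_\Theta$ such that the curve $\gamma=\Phi_\Theta(z,h(\cdot))$ stays in $B_{R'}$, $|\gamma(0)-x|<\e$ and $|\gamma(1)-y|<\e$.
\end{prop}

\begin{proof}
For $a,w_0,J_0$ as in Lemma \ref{l:App}, call the periodic concatenation of $at+J_0$ the \emph{filler}. By \eqref{e:I} there is $C_2$, independent of $a,w_0,J_0$, which bounds $|I|$ both for the paths $w_0^{*j}-at$ and for the increments of the filler over any time interval. Fix $z\in S$. Then for all $m\in\N$,
$$z_m:=\Phi_m(z,(w_0+J_0)^{*m})\in B_{R_1},\quad R_1:=R+1+|z|+\|F\|_0/\lambda+2C_2 .$$

\emph{Step 1.} Choose feedbacks $\Psi,\Psi'$ mapping $B_{R_1}$ into $B(x,\e/2)$ and $B(y,\e/2)$. Replace their base paths by the approximations of Lemma \ref{l:App}, keeping the functions $\tau_i$. By Lemma \ref{l:Est}(3) we can do this so that the images lie in $B(x,\e)$ and $B(y,\e)$. This fixes $a,w_0,J_0$. Let $T$ be the sum of the two durations. Then
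\begin{align*}
\Psi(\Psi'(z_m))&=\Phi_T(z_m,w_0^{*T}+G)\in B(x,\e),\\
\Psi'(\Psi(z_m))&=\Phi_T(z_m,w_0^{*T}+G')\in B(y,\e).
\end{align*}
The step paths $G,G'$ have the same list of jumps $\eta_1,\dots,\eta_N$, placed at different times, and this list does not depend on $m$. Fix $m$ with $\re^{-\lambda m}\sum|\eta_i|\le1$, and put $\Theta=m+T$. By Lemma \ref{l:Est}(1),
$$|I_T(at+G)|,\ |I_T(at+G')|\le C_3:=2R_1+\|F\|_0/\lambda+C_2 .$$

\emph{Step 2.} We keep the base path $w_0^{*\Theta}$ and deform $J_0^{*m}*G$ into $J_0^{*m}*G'$ by moving the jump times piecewise linearly.

First slide all jumps to the left at unit speed through a total distance $m$. Whenever a filler jump reaches time $0$, pause and carry it continuously to time $\Theta$. This ends with $G*J_0^{*m}$. At each moment, apart from the jump being carried, the driving path is $w_0^{*\Theta}-at$ plus the concatenation of a piece of the filler, of $at+G$, and of another piece of the filler. Hence $|I_\Theta|\le1+3C_2+C_3$.

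Next move the jumps inside $[0,T]$ linearly to reach $G'*J_0^{*m}$. This changes $I_\Theta$ by at most $2\re^{-\lambda m}\sum|\eta_i|\le2$. Finally, reverse the first deformation with $G'$ in place of $G$. By Lemma \ref{l:Est}(1) we can take $R'=|z|+\|F\|_0/\lambda+3+3C_2+C_3$.
\end{proof}

\section{Some estimates of the chain on and near $S$}
Let $\rho(x)=\dist(x,S)$. This section is devoted to the following two theorems.

\begin{thm}\label{t:Doe}
For every $R>0$ there exist $T\in\N$ and a nonzero positive measure $\m$ such that $P_T(x,\cdot)\ge\m$ for all $x\in S\cap B_R$.
\end{thm}

\begin{thm}\label{t:Att}
There exist $x_0\in S$ and $\delta_0>0$ such that for all $j,T\in\N$, $x\in\supp P_j(x_0,\cdot)$ and $w\in\Omega_T$,
$$\rho(\Phi_T(y,w))\le\re^{-\kappa T}|y-x|\qquad\text{whenever }|y-x|<\delta_0\re^{-2L(j+T)}.$$
\end{thm}

We first collect some facts on Lipschitz maps. Let $D_j=[-1,1]^j$. A Lipschitz map from a $j$-dimensional box to a Euclidean space is \emph{thin} if its derivative has rank less than $j$ a.e. By the area formula \cite[3.2.3]{Fe69}, this means that its image has zero $j$-dimensional Hausdorff measure. So if $g$ is thin and $\psi$ is Lipschitz, $\psi\circ g$ is thin. We also use the weak continuity of Jacobians (see \cite[Example 3.2]{AK00}): if maps $u_i$ from a $j$-dimensional box to $\R^j$ converge uniformly to $u$ with bounded Lipschitz constants, then $\det\nabla u_i\to\det\nabla u$ weakly$^*$ in $L^\infty$.

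\begin{lem}\label{l:Lip}
\begin{itemize}
\item[(1)] If a Lipschitz map $g:D_j\to\R^n$ is not thin, there are affine maps $\iota:D_j\to D_j$ and $\pi:\R^n\to\R^j$ with $\sup_s|\pi(g(\iota(s)))-s|<1/4$.
\item[(2)] A Lipschitz map which is a uniform limit of thin maps is thin.
\item[(3)] If $u=(u_0,u'):[0,r]\times D_j\to\R\times\R^j$ is Lipschitz and $u_0=0$ on $[0,r]\times\partial D_j$, then
$$\int_{D_j}u_0\det\nabla_su'\,\dif s\,\Big|_{\sigma=0}^{\sigma=r}=\int_0^r\!\!\int_{D_j}\det\nabla u\,\dif s\,\dif\sigma .$$
\end{itemize}
\end{lem}

\begin{proof}
For (1), rescale around an interior point where $g$ has an injective derivative.

For (2), suppose that the limit $g$ is not thin. The inequality in (1) persists for every continuous $\tilde g$ close to $g$. For $|q|\le1/2$, Brouwer's theorem gives a fixed point of $s\mapsto q+s-\pi(\tilde g(\iota(s)))$ in $D_j$. So the image of $\pi\circ\tilde g$ contains a ball, and $\tilde g$ is not thin.

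For (3), apply Stokes' formula to the form $u_0\,\dif u_1'\wedge\dots\wedge\dif u_j'$. It extends from smooth to Lipschitz maps by mollification and weak continuity of Jacobians, on the box and on each face. The lateral faces contribute nothing.
\end{proof}

For Lipschitz maps $g:D_j\to\R^n$, $f:\R^n\to\R$ and $\varphi:\R^n\to\R^j$, define
$$[g](f,\varphi)=\int_{D_j}f(g(s))\det\nabla(\varphi\circ g)(s)\,\dif s .$$
If $H:[0,1]\times D_j\to\R^n$ is thin, so is $(f,\varphi)\circ H$. Lemma \ref{l:Lip}(3) then gives
\begin{equation}\label{e:Hom}
[H(0,\cdot)](f,\varphi)=[H(1,\cdot)](f,\varphi)\quad\text{if }f=0\text{ on }H([0,1]\times\partial D_j).
\end{equation}
Fix a Lipschitz function $\chi$ on $\R^j$, supported in $\{|s|\le1/2\}$, with $\int\chi=1$. Suppose that for some affine $\pi$,
\begin{equation}\label{e:Near}
\sup_{s\in D_j}|\pi(g(s))-s|<1/4 .
\end{equation}
Then $\chi\circ\pi$ vanishes on $g(\partial D_j)$. The formula $\m_g(f)=[g](f\cdot(\chi\circ\pi),\pi)$ defines a signed measure with
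\begin{equation}\label{e:Mass}
\m_g(1)=1,\qquad|\m_g|\le\|\chi\|_0\,\|\pi\circ g\|_{\rm Lip}^j\,g_*{\rm Leb}.
\end{equation}
The first identity is \eqref{e:Hom} for the linear homotopy in $\R^j$ between $\pi\circ g$ and the identity.

A \emph{noise map} of dimension $j$ is a map $g=\Phi_T(x,h(\cdot))$, where $x\in S$, $T\in\N$ and $h$ is admissible on a $j$-dimensional box. It is Lipschitz and takes values in $S$. Let $k\le n$ be the largest dimension of a noise map which is not thin, with $k=0$ if there is none, and write $D=D_k$. Thus
\begin{equation}\label{e:Max}
\text{every noise map of dimension $k+1$ is thin.}
\end{equation}

\begin{lem}\label{l:Hor}
Let $g$ be a noise map on $D$, let $w\in\Omega_T$, and put $g_t=\Phi_t(g(\cdot),w)$. For all $0\le t<T$ and $\xi\in\R^d$, the map $(\sigma,s)\mapsto g_t(s)+\sigma\xi$ is thin on $[0,1]\times D$.
\end{lem}

\begin{proof}
Let $\eta\in\Gamma$, let $N$ be a large integer, and put $w_\sigma=w+N\eta1_{[t+(1-\sigma)/N,T]}$. By \eqref{e:Max}, $(\sigma,s)\mapsto\Phi_T(g(s),w_\sigma)$ is thin. The flow from time $t+1/N$ to time $T$ is bi-Lipschitz and does not depend on $\sigma$. Hence
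$$H_N(\sigma,s)=\Phi_{t+1/N}(g(s),w_\sigma)-N\eta$$
is thin too. Apply \eqref{e:Mild} on $[t,t+1/N]$. Since $F$ is bounded and $w$ is right continuous,
$$H_N(\sigma,s)=g_t(s)+N(\re^{A\sigma/N}-{\rm Id})\eta+o(1)\longrightarrow g_t(s)+\sigma A\eta$$
uniformly as $N\to\infty$. By Lemma \ref{l:Lip}(2) the limit is thin, that is,
$$A\eta\wedge\partial_1g_t\wedge\dots\wedge\partial_kg_t=0\quad\text{a.e.}$$
This condition is linear in $A\eta$, and $A\Gamma$ spans $\R^d$.
\end{proof}

The lemma excludes $k=0$, since a segment is not thin. By Lemma \ref{l:Lip}(1), there are a noise map $g_*=\Phi_{T_*}(x_*,h_*(\cdot))$ on $D$ and an affine $\pi:\R^n\to\R^k$ satisfying \eqref{e:Near}. As this inequality is strict, we may take $h_*$ simple. We fix $g_*$ and $\pi$.

\begin{proof}[Proof of Theorem \ref{t:Doe}]
We may assume $S\cap B_R\ne\emptyset$. Let $R'$ be given by Proposition \ref{p:Curve}. Since $x_*\in S$, there is a feedback $\Psi$ such that the maps $s\mapsto\Phi_{T_*}(\Psi(x),h_*(s))$ satisfy \eqref{e:Near}, uniformly in $x\in B_{R'}$. In the notation of Lemma \ref{l:Ran} they have the form $\Phi_T(x,w_{\tau(x,s)})$ with $\tau$ Lipschitz. Apply that lemma with $\e$ so small that the random maps
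$$g^x(s)=\Phi_T\big(x,W(\tau(x,s))\big),\qquad x\in B_{R'},$$
still satisfy \eqref{e:Near}.

Fix a realization of $W$. Let $x,y\in S\cap B_R$, and let $\gamma=\Phi_\Theta(z,h(\cdot))$ be a curve given by Proposition \ref{p:Curve}. The map
$$H(\sigma,s)=g^{\gamma(\sigma)}(s)=\Phi_{\Theta+T}\big(z,h(\sigma)*W(\tau(\gamma(\sigma),s))\big)$$
is a noise map of dimension $k+1$, so it is thin. Since $\gamma$ stays in $B_{R'}$, the function $\chi\circ\pi$ vanishes on $H([0,1]\times\partial D)$. By \eqref{e:Hom}, $\m_{g^{\gamma(0)}}=\m_{g^{\gamma(1)}}$. Now let $\gamma(0)\to x$ and $\gamma(1)\to y$. Weak continuity of Jacobians gives $\m_{g^x}=\m_{g^y}$.

Therefore the signed measure $\bar\m=\E\,\m_{g^x}$ does not depend on $x\in S\cap B_R$. By \eqref{e:Mass} and Lemma \ref{l:Ran}, it has total mass one and
$$|\bar\m|\le C\int_D\mathbb P(g^x(s)\in\cdot)\,\dif s\le C'P_T(x,\cdot),$$
with $C'$ independent of $x$. We take $\m=\bar\m^+/C'$.
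\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Att}]
\emph{Step 1.} For a Lipschitz map $g:D\to\R^n$, let $\Sigma(g)$ be the support of $[g]$. That is, $z\in\Sigma(g)$ if for every neighbourhood of $z$ there are $f$ supported in it and $\varphi$ with $[g](f,\varphi)\ne0$. This is a compact subset of $g(D)$. For a bi-Lipschitz bijection $\psi$ of $\R^n$ we have $[\psi\circ g](f,\varphi)=[g](f\circ\psi,\varphi\circ\psi)$, and hence $\Sigma(\psi\circ g)=\psi(\Sigma(g))$.

Since $[g_*](\chi\circ\pi,\pi)=1$, a partition of unity yields $x_0\in\Sigma(g_*)\subset S$ with $|\pi(x_0)|\le1/2$. By \eqref{e:Near},
$$\delta_0:=\tfrac12\dist(x_0,g_*(\partial D))>0 .$$

\emph{Step 2.} By continuity it suffices to treat $x=\Phi_j(x_0,w')$ with $w'\in\Omega_j$. Then $g=\Phi_j(g_*(\cdot),w')$ is a noise map. Put $g_t=\Phi_t(g(\cdot),w)$ and
$$\Sigma_t=\Sigma(g_t)=\Phi_t(\Sigma(g),w).$$
We claim that for $t<T$, $z\in\Sigma_t$ and $\xi\in\R^d$,
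\begin{equation}\label{e:Tra}
|\xi|<\dist(z,g_t(\partial D))\quad\Longrightarrow\quad z+\xi\in\Sigma_t .
\end{equation}
Indeed, $z+\xi$ belongs to $\Sigma(g_t+\xi)$ and lies outside the compact set $g_t(\partial D)+[0,1]\xi$. By Lemma \ref{l:Hor} and \eqref{e:Hom}, $[g_t+\xi]$ and $[g_t]$ agree on all $f$ supported near $z+\xi$. This proves \eqref{e:Tra}.

\emph{Step 3.} Let $x(t)=\Phi_t(x,w)\in\Sigma_t$ and $y(t)=\Phi_t(y,w)$. By Lemma \ref{l:Est}(2),
$$|y(t)-x(t)|<\delta_0\re^{-L(j+T)},\qquad\dist(x(t),g_t(\partial D))\ge2\delta_0\re^{-L(j+T)} .$$
Put $r(t)=\dist(y(t),\Sigma_t)$. This function is continuous, because $r(t')\le\re^{L|t-t'|}r(t)$ for all $t,t'$. Fix $t<T$ and a point $z\in\Sigma_t$ nearest to $y(t)$. Then $|z-x(t)|\le2|y(t)-x(t)|$, so $z\notin g_t(\partial D)$. By \eqref{e:Tra} and minimality, $y(t)-z$ is vertical.

The solution passing through $z$ at time $t$ lies in $\Sigma_{t'}$ at every later time $t'$. Thus the upper right Dini derivative satisfies, by (H3),
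$$\frac{\dif^+}{\dif t}r(t)^2\le2\langle y(t)-z,b(y(t))-b(z)\rangle\le-2\kappa r(t)^2 .$$
Hence $r(T)\le\re^{-\kappa T}|y-x|$. Since $\Sigma_T\subset g_T(D)\subset S$, the proof is complete.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{t:Main}]
\emph{Step 1.} We use Harris' theorem in the following form \cite{HM11}. Suppose that a Markov kernel $P$ satisfies $PV\le\gamma V+K$ with $\gamma<1$ and $V\ge1$, and that the measures $P(x,\cdot)$ dominate a common nonzero measure for $V(x)\le R$, where $R>2K/(1-\gamma)$. Then $P$ has a unique invariant probability measure $\mu$, and $\|P^j(x,\cdot)-\mu\|_{\rm TV}\le Cq^jV(x)$ for some $q<1$.

By Lemma \ref{l:Est}(4), all $P_T$ with $T\in\N$ satisfy the drift condition with $\gamma=\re^{-p\lambda}$ and $K=C_0$. By Theorem \ref{t:Doe}, Harris' theorem applies to one of them on the state space $S$. Its invariant measure $\mu$ satisfies $P_1^*\mu=\mu$ by uniqueness. Hence for some $c_1>0$,
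\begin{equation}\label{e:OnS}
\|P_j(x,\cdot)-\mu\|_{\rm TV}\le C\re^{-c_1j}V(x),\qquad x\in S,\ j=0,1,\dots
\end{equation}

\emph{Step 2.} Fix $m\in\N$ with $\kappa m\ge L+1$. Fix $\theta\in(0,1]$ with $\theta L(m+1)\le c_1/2$ and $\theta L\le p\lambda/2$. For $j\in\N$, put $T=(m+1)j$ and choose $r_j\in(0,1]$ with $\re^{Lj}r_j<\delta_0\re^{-2LT}$.

Let $\rho(y)\le r_j$, and let $x\in S$ be nearest to $y$. By \eqref{e:OnS}, applied to $x$ and to $x_0$, the event $\{X^x(j)\in\supp P_j(x_0,\cdot)\}$ has probability at least $1-C\re^{-c_1j}V(y)$. On this event Theorem \ref{t:Att} gives
$$\rho(X^y(T))\le\re^{-\kappa mj}\re^{Lj}\rho(y)\le\re^{-j}\rho(y).$$
In any case $\rho(X^y(T))\le\re^{LT}\rho(y)$, because $X^x(T)\in S$. Therefore
$$P_T\rho^\theta(y)\le\rho(y)^\theta\min\big\{\re^{\theta LT},\ (\re^{-\theta j}+C\re^{-c_1j/2})V(y)\big\}.$$
Put $\Lambda=(\rho/r_j)^{\theta/2}V^{1/2}$. By the Cauchy--Schwarz inequality and Lemma \ref{l:Est}(4), on $\{\rho\le r_j\}$ we have
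$$(P_T\Lambda)^2\le\big[\re^{-p\lambda T/2}+C_0(\re^{-\theta j}+C\re^{-c_1j/2})\big]\Lambda^2 .$$
Fix $j$ so that the bracket is at most $1/4$. The continuous function $u=\Lambda\wedge1$ vanishes on $S$ and satisfies $u\ge\rho\wedge1$. Since $\{u<1\}\subset\{\rho\le r_j\}$,
\begin{equation}\label{e:u}
P_Tu\le u/2\ \text{ on }\{u<1\},\qquad P_Tu\le u\ \text{ on }\R^n .
\end{equation}

\emph{Step 3.} We make \eqref{e:u} global by the weighting argument of \cite{HMS11}. Let $\mathcal K=\{V\le4C_0\}$. Fix $z\in S$ and $w_0\in\Omega_1$. Choose $\e$ such that $u<1$ on $\Phi_i(B(z,\e),w_0^{*i})$ for $1\le i\le T$. Some feedback maps $\mathcal K$ into $B(z,\e)$. Follow it by $w_0^{*i}$, with $i$ chosen so that the total duration $T_1$ is a multiple of $T$. All these controls lie in $\Omega_{T_1}$, so $P_{T_1}u<1$ on $\mathcal K$. By compactness and \eqref{e:u}, there is $\beta\in(0,1/2]$ with
$$P_{T_1}u\le(1-\beta)u\ \text{ on }\mathcal K,\qquad P_{T_1}u\le u\ \text{ on }\R^n .$$
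These inequalities persist for larger multiples of $T$, so we may also assume $P_{T_1}V\le V/4+C_0$.

Let $a=\beta/(2C_0)$ and $U=\sqrt{u(1+aV)}$. Then $(P_{T_1}U)^2\le P_{T_1}u\,(1+aP_{T_1}V)$. On $\mathcal K$ this is at most $(1-\beta^2)U^2$. Outside $\mathcal K$ it is at most $u(1+aV/2)\le\frac{1+a/2}{1+a}U^2$. Hence $P_{T_1}U\le qU$ for some $q<1$. As $\rho\wedge1\le U\le CV$,
\begin{equation}\label{e:Rho}
P_{lT_1}(\rho\wedge1)\le Cq^lV,\qquad l\ge0 .
\end{equation}

\emph{Step 4.} Let $\|f\|_1\le1$. Comparing $y$ with a nearest point of $S$ and using \eqref{e:OnS}, we get for all $y\in\R^n$ and all integers $i\ge0$
$$|P_if(y)-\langle\mu,f\rangle|\le2\re^{Li}(\rho(y)\wedge1)+C\re^{-c_1i}V(y).$$
For $t\ge i+lT_1$, apply $P_{t-i}$ and use \eqref{e:Rho} and Lemma \ref{l:Est}(4). This gives
$$|P_tf-\langle\mu,f\rangle|\le C(\re^{Li}q^l+\re^{-c_1i})V .$$
Taking $l=\lfloor t/(2T_1)\rfloor$ and $i=\lfloor\e t\rfloor$ with $\e$ small, and integrating against $\tilde\mu$, we obtain \eqref{e:Mix}. By \eqref{e:Mix} and the Feller property, $\mu$ is invariant for all $P_t$ and is the only invariant probability measure. Since $\supp\mu\subset S$ and $P_t^*$ does not increase total variation, \eqref{e:TV} follows from \eqref{e:OnS}.
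\end{proof}

\begin{proof}[Proof of Theorem \ref{t:SPDE}]
Here the strong dissipation replaces \eqref{e:Max}. Let $\lambda_*=\inf_{i>d}\lambda_i\ge1$, and now put $\lambda=\min\{1,\lambda_1,\dots,\lambda_d\}$. Define $\Phi$ by \eqref{e:Mild}. Parts (1), (3) and (4) of Lemma \ref{l:Est} remain valid. Their constants, and those in Steps 1 and 2 below, do not depend on $\lambda_i$, $i>d$. Fix $R$ so large that for all $w$,
\begin{equation}\label{e:Far}
|\Phi_1(x,w)-\Phi_1(y,w)|\le\re^{-\lambda/2}|x-y|\qquad\text{if }|x-y|>R .
\end{equation}

\emph{Step 1.} By (H2$'$) and analyticity, $\R^d$ has a basis $v_i=A\re^{A(1-t_i)}\eta_i$ with $t_i\in(0,1/4)$ and $\eta_i\in\Gamma$. Let $\mathsf V$ be the matrix with columns $v_i$. Fix $w\in\Omega_1$. For $K>0$ and a large integer $N$, put
$$h(s)=w+\sum_{i=1}^dN\eta_i1_{[t_i-Ks_i/N,1]},\qquad s\in D_d .$$
As $N\to\infty$, $I_1(h(s))-I_1(h(0))\to K\mathsf Vs$ uniformly. Given $x\in\HH$, let
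$$\pi(z)=K^{-1}\mathsf V^{-1}\big(z-\re^Ax-I_1(h(0))\big)^\ho .$$
By Lemma \ref{l:Est}(1), we can fix $K$ and then $N$, independently of $x$, so that $|\pi(\Phi_1(y,h(s)))-s|\le1/8$ whenever $|y-x|\le R$.

Let $\tilde h(s)$ be the randomization of $h(s)$ given by Lemma \ref{l:Ran} with a small $\e$. Then $g^y=\Phi_1(y,\tilde h(\cdot))$ satisfies \eqref{e:Near}. By the construction in that lemma, the restriction of $\tilde h(s)$ to $[1/2,1]$ does not depend on $s$. The definition of $\m_g$ and \eqref{e:Mass} are unchanged in $\HH$. So the signed measures $\bar\m_y=\E\,\m_{g^y}$ have total mass one and satisfy $\beta|\bar\m_y|\le P_1(y,\cdot)$, with a constant $\beta\in(0,1)$.

\emph{Step 2.} Let $0<r=|y-x|\le R$, and put $H(\sigma,s)=g^{x+\sigma(y-x)/r}(s)$ on $[0,r]\times D_d$. This map is $C$-Lipschitz. Consider two parameters at distance $\ell$. By Lemma \ref{l:Est}(3), the difference $\Delta$ of the corresponding solutions satisfies $\int_0^1|\Delta|\dif t\le C\ell$, and $|\Delta|\le C\ell$ on $[1/2,1]$. Hence
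$$|\Delta^\ve(1)|\le\re^{-\lambda_*}\ell+\|F\|_{\rm Lip}\int_0^1\re^{-\lambda_*(1-t)}|\Delta(t)|\dif t\le C\ell/\lambda_* .$$
So $H^\ve$ is $C/\lambda_*$-Lipschitz.

Let $f$ be bounded and $1$-Lipschitz, and let $u=(u_0,u')$ with $u'=\pi\circ H$ and $u_0=f(H)\chi(u')$. At a point where $u$ is differentiable, choose a unit vector $v\in\R^{d+1}$ with $\partial_vu'=0$. Then $\partial_vH^\ho=0$, so $|\partial_vu_0|\le C/\lambda_*$, and thus $|\det\nabla u|\le C/\lambda_*$. By Lemma \ref{l:Lip}(3),
\begin{equation}\label{e:Small}
|\bar\m_x(f)-\bar\m_y(f)|\le Cr/\lambda_* .
\end{equation}

\emph{Step 3.} Let $[f]_\theta$ be the $\theta$-H\"older constant of $f$, where $0<\theta<p$. Suppose that a signed measure $\m$ has total mass zero, that $\m^+(\HH)\le a$, and that $|\m(f)|\le a'$ for all bounded $1$-Lipschitz $f$. Then for bounded $f$ with $[f]_\theta\le1$,
\begin{equation}\label{e:Int}
|\m(f)|\le a^{1-\theta}(a')^\theta .
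\end{equation}
Indeed, with $l=a'/a$, the function $\tilde f(z)=\inf_{z'}\{f(z')+\theta l^{\theta-1}|z-z'|\}$ is $\theta l^{\theta-1}$-Lipschitz, and $0\le f-\tilde f\le(1-\theta)l^\theta$.

The measures $P_1(x,\cdot)-\beta\bar\m_x$ and $P_1(y,\cdot)-\beta\bar\m_y$ are positive and have mass $1-\beta$. By Lemma \ref{l:Est}(3) and \eqref{e:Small}, we can apply \eqref{e:Int} to their difference with $a=1-\beta$, $a'=Cr$, and to $\beta(\bar\m_x-\bar\m_y)$ with $a=1$, $a'=Cr/\lambda_*$. We get
$$|P_1f(x)-P_1f(y)|\le\big[(1-\beta)^{1-\theta}C^\theta+(C/\lambda_*)^\theta\big][f]_\theta\,r^\theta .$$
Choose $\theta$ so that the first term in the bracket is less than one. Then choose $\lambda_0$ so that the whole bracket is less than one for $\lambda_*\ge\lambda_0$. Together with \eqref{e:Far}, this gives $[P_1f]_\theta\le q[f]_\theta$ with $q<1$. Hence $[P_tf]_\theta\le C\re^{-ct}\|f\|_1$ for $t\ge0$, and by Lemma \ref{l:Est}(4),
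$$|P_{t+s}f(x)-P_tf(x)|\le[P_tf]_\theta\,\E|X^x(s)-x|^\theta\le C\re^{-ct}\|f\|_1V(x),\qquad s\ge0 .$$
The probability measures on $\HH$ form a complete space for the dual Lipschitz metric. So $P_t(x,\cdot)$ converges to some $\mu$, which does not depend on $x$ because $[P_tf]_\theta\to0$. Letting $s\to\infty$ gives \eqref{e:Mix}. Invariance and uniqueness follow as in the previous proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK00} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. \textbf{185} (2000), 1--80.
\bibitem{BW} J. Bao and J. Wang, \emph{Coupling approach for exponential ergodicity of stochastic Hamiltonian systems with L\'evy noises}, arXiv:2101.00624.
\bibitem{Fe69} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{HM11} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011, 109--117.
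\bibitem{HMS11} M. Hairer, J. C. Mattingly and M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields \textbf{149} (2011), 223--259.
\bibitem{Ku09} A. M. Kulik, \emph{Exponential ergodicity of the solutions to SDE's with a jump noise}, Stochastic Process. Appl. \textbf{119} (2009), 602--632.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.
\bibitem{NR21} V. Nersesyan and R. Raqu\'epas, \emph{Exponential mixing under controllability conditions for SDEs driven by a degenerate Poisson noise}, arXiv:1903.08089.
\bibitem{PZZ} X. Peng, J. Zhai and T. Zhang, \emph{Ergodicity for 2D Navier--Stokes equations with a degenerate pure jump noise}, arXiv:2405.00414.
\bibitem{PZ18} X. Peng and R. Zhang, \emph{Exponential ergodicity for SDEs under the total variation}, J. Evol. Equ. \textbf{18} (2018), 1051--1067.
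\bibitem{Sato} K. Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.
\bibitem{Sh17} A. Shirikyan, \emph{Controllability implies mixing. I. Convergence in the total variation metric}, Russian Math. Surveys \textbf{72} (2017), 939--953.
\bibitem{SXX19} X. Sun, Y. Xie and L. Xu, \emph{Exponential mixing for SPDEs driven by highly degenerate L\'evy noises}, Illinois J. Math. \textbf{63} (2019), 75--102.
\bibitem{Su73} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.
\bibitem{Xu14} L. Xu, \emph{Exponential mixing of 2D SDEs forced by degenerate L\'evy noises}, J. Evol. Equ. \textbf{14} (2014); arXiv:1112.1647.
\bibitem{ZH} J. Zhang and J. Huang, \emph{Unique ergodicity for strongly damped stochastic wave equations under finite-rank pure-jump L\'evy forcing}, arXiv:2610.09521.
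\end{thebibliography}
\end{document}
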